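# Sections of the determinant bundle on the moduli space of rank 2 sheaves on the plane: a proof by one elementary modification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Danila's theorem that Barth's morphism, on the moduli space of semistable rank 2 sheaves on the projective plane with $c_1=0$ and $c_2=n$, is defined by a complete linear system. The proof is the same for every $n\ge 2$. It rests on the fact that a section of the determinant bundle restricts to a linear form on the space of modifications of a sheaf along a jumping line.

## 1. Introduction

Fix $n\ge 2$. Semistable sheaves on the complex projective plane $\mathbb P_2$ with rank 2, $c_1=0$ and $c_2=n$ have a moduli space $\mathbf M$, which is a nonempty projective variety. By the Grauert–Mülich theorem, such a sheaf is trivial on a general line. The remaining lines, its jumping lines, form a curve of degree $n$ in the dual plane. This gives Barth's morphism ([B]; see also [LT, §1])

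$$\gamma:\mathbf M\longrightarrow \mathbb P_N=\mathbb P\big(H^0(\mathbb P_2^*,\mathcal O(n))\big),$$

and $\mathcal D=\gamma^*\mathcal O(1)$ is Donaldson's determinant bundle.

**Theorem 1.1.** *For every $n\ge 2$, the linear map*

$$\gamma^*:H^0(\mathbb P_2^*,\mathcal O(n))^*\longrightarrow H^0(\mathbf M,\mathcal D)$$

*is an isomorphism.*

The statement answers a question of Beauville and is a case of Le Potier's strange duality. Danila [D] proved it for $n\le 19$, using coherent systems and the cohomology of tautological bundles on Hilbert schemes. Abe [A] proved it for all $n$ through a deformation theory of quasi-bundles. It also follows from Göttsche and Yuan's computation of $\chi(\mathbf M,\mathcal D)$ in [GY], which uses the wall-crossing formula of [GNY], together with a vanishing theorem. Yuan [Y] treats all ranks, starting from the Derksen–Weyman theorem on semi-invariants of quivers.

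The proof below needs no wall-crossing, no vanishing theorem on a moduli space, no invariant theory and no local study of the boundary. Beyond standard facts, its only input is the smoothness and irreducibility of the stack of prioritary sheaves (Theorem 2.1).

The plan is as follows. Put $E=H^0(\mathbb P_2,\mathcal O(1))$. We identify $H^0(\mathbb P_2^*,\mathcal O(n))^*$ with the space $S^nE\subset E^{\otimes n}$ of symmetric tensors, so that evaluation at $z\in E$ corresponds to $z^{\otimes n}$. We first embed $H^0(\mathbf M,\mathcal D)$ in the space $V_n$ of sections of $\mathcal D$ on the stack of all sheaves with the same invariants that are trivial on some line. Restriction to sheaves that are not locally free then defines a map $\partial:V_n\to V_{n-1}\otimes E$. We prove:

**Theorem 1.2.** *Let $n\ge1$.*

*(i) One has $V_0=\mathbb C$, and the iterate $\partial^n:V_n\to E^{\otimes n}$ takes its values in $S^nE$.*

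*(ii) The map $\partial:V_n\to V_{n-1}\otimes E$ is injective.*

Part (i) is proved in Section 3. Part (ii), the main point, is proved in Section 4, where Theorem 1.1 is also deduced. A general sheaf belongs to a five-dimensional vector space of extensions. Sections of $\mathcal D$ are linear on this space, and the extensions that are not locally free span it.

Several ingredients are old. Induction on $c_2$ through the boundary is used by Le Potier and Tikhomirov [LT] to study the degree of $\gamma$. Reaching the boundary by varying an elementary modification along a curve is O'Grady's method [OG]. The relation between singular points of the jumping curve and the behaviour of the sheaf along a line is classical; see [M]. Singular sheaves are also the subject of [A], which I know only from its abstract and from later accounts, so I claim no novelty for the reduction in Section 3. The contribution here is the linearity argument of Section 4.

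## 2. Preliminaries

**Notation.** The base field is $\mathbb C$. We write $I_Z$ for the ideal sheaf of a finite set $Z\subset\mathbb P_2$, and $\mathbb C_x$ for the structure sheaf of a point. Statements about normality and codimension on a stack are read on a smooth atlas.

### 2.1. Sheaves trivial on a line

A torsion-free sheaf $F$ on $\mathbb P_2$ is *prioritary* if $\operatorname{Ext}^2(F,F(-1))=0$.

**Theorem 2.1** (Hirschowitz–Laszlo [HL]). *The stack of prioritary sheaves on $\mathbb P_2$ with given rank and Chern classes is smooth, and it is irreducible when nonempty.*

For $n\ge0$, let $\mathfrak M_n$ be the stack of torsion-free sheaves $F$ of rank 2 with $c_1=0$ and $c_2=n$ such that $F|_H\simeq\mathcal O_H^2$ for at least one line $H$.

Triviality on $H$ is an open condition on $(F,H)$, so each $F\in\mathfrak M_n$ is trivial on a general line. Any morphism $\mathcal O\to F(-1)$, $F\to\mathcal O(-1)$ or $F\to F(-2)$ therefore vanishes on a general line, and hence is zero. By Serre duality and Riemann–Roch, $F$ is prioritary and

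$$H^0(F(-i))=H^2(F(-i))=0,\qquad \dim H^1(F(-i))=n\qquad(i=1,2).\tag{1}$$

Thus $\mathfrak M_n$ is open in the stack of Theorem 2.1, so it is smooth and irreducible. For $n\ge2$, the semistable sheaves form a dense open substack $\mathfrak M_n^{ss}$.

### 2.2. The determinant bundle

By (1), the spaces $H^1(F(-2))$ and $H^1(F(-1))$ are the fibres of two vector bundles of rank $n$ on $\mathfrak M_n$. Define a line bundle $\mathcal D$ on $\mathfrak M_n$ by

$$\mathcal D_F=\det H^1(F(-1))\otimes\det H^1(F(-2))^{-1},$$

and put $V_n=H^0(\mathfrak M_n,\mathcal D)$. For $z\in E$, multiplication by $z$ is a linear map

$$m_z:H^1(F(-2))\to H^1(F(-1)),$$

and $\theta_z=\det m_z$ is an element of $V_n$.

If $z$ is an equation of the line $H$, the kernel and cokernel of $m_z$ are $H^0(F|_H(-1))$ and $H^1(F|_H(-1))$. So $\theta_z(F)\ne0$ exactly when $F|_H$ is trivial. The nonzero form $z\mapsto\theta_z(F)$ of degree $n$ is, by definition, the equation of the jumping curve of $F$.

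The coefficients of this form generate $\mathcal D$. They define a morphism $\mathfrak M_n\to\mathbb P_N$ that pulls $\mathcal O(1)$ back to $\mathcal D$. On $\mathfrak M_n^{ss}$ it is the composite of $\gamma$ with the natural surjection $\mathfrak M_n^{ss}\to\mathbf M$. In particular, the two bundles called $\mathcal D$ agree there, and $\gamma^*(z^{\otimes n})$ pulls back to $\theta_z$.

### 2.3. Extension of sections

**Lemma 2.2.** *Let $n\ge2$. There is an injective linear map $j:H^0(\mathbf M,\mathcal D)\to V_n$ such that $j\gamma^*(z^{\otimes n})=\theta_z$ for all $z\in E$.*

**Proof.** Pullback to $\mathfrak M_n^{ss}$ is injective because $\mathbf M$ is reduced. It suffices to show that the pullback of each $s\in H^0(\mathbf M,\mathcal D)$ extends to $\mathfrak M_n$; the extension is then unique.

For $z\ne0$, let $A_z\subset\mathbb P_N$ be the affine open set of curves that miss the point $[z]$. Since $\gamma$ is proper, $H^0(\gamma^{-1}(A_z),\mathcal O)$ is a finite $\mathcal O(A_z)$-module. Hence $s/\theta_z$ satisfies a monic equation with coefficients in $\mathcal O(A_z)$. These coefficients are regular on the whole open substack $\{\theta_z\ne0\}$ of $\mathfrak M_n$. That substack is normal, so $s/\theta_z$ is regular on it. As $z$ varies, these substacks cover $\mathfrak M_n$. $\square$

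## 3. Singular sheaves

In this section we construct $\partial$ and prove Theorem 1.2 (i). Say that $F$ has a *simple singularity* at $x$ if $F\simeq\mathcal O\oplus I_x$ near $x$. Nothing is required at other points.

### 3.1. The morphism $\partial$

Let $n\ge1$. Let $\mathfrak U\subset\mathfrak M_{n-1}\times\mathbb P_2$ be the open substack of pairs $(F',x)$ with $F'$ locally free at $x$. A torsion-free sheaf is locally free outside a finite set, so the complement of $\mathfrak U$ has codimension at least 2.

Let $\pi:\mathfrak P\to\mathfrak U$ be the $\mathbb P_1$-bundle of one-dimensional quotients $Q$ of the fibre of $F'$ at $x$. Regarding $Q$ as a sheaf supported at $x$, put $F=\ker(F'\to Q)$. This defines a morphism $b:\mathfrak P\to\mathfrak M_n$.

For $i=1,2$, the sequences

$$0\to Q\otimes\mathcal O(-i)|_x\to H^1(F(-i))\to H^1(F'(-i))\to0$$

are exact sequences of vector bundles on $\mathfrak P$, compatible with multiplication by $z$. Taking determinants gives

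$$b^*\mathcal D=\pi^*(\mathcal D\boxtimes\mathcal O(1)),\qquad b^*\theta_z=\pi^*(\theta_z\otimes z).\tag{2}$$

Let $s\in V_n$. Since $\pi_*\mathcal O=\mathcal O$, the section $b^*s$ comes from a unique section on $\mathfrak U$. By normality this section extends to $\mathfrak M_{n-1}\times\mathbb P_2$. We obtain a linear map

$$\partial:V_n\to V_{n-1}\otimes E,\qquad\text{characterized by}\quad b^*s=\pi^*(\partial s).$$

**Lemma 3.1.** *If $\partial s=0$, then $s$ vanishes at every $F\in\mathfrak M_n$ that has a simple singularity.*

**Proof.** Let $x$ be the simple singularity. Let $F'$ be the sheaf equal to $F^{**}$ near $x$ and to $F$ away from $x$. Then $(F',x)\in\mathfrak U$ and $F'/F\simeq\mathbb C_x$. So $F$ is in the image of $b$. $\square$

### 3.2. Proof of Theorem 1.2 (i)

For $n=0$ the bundle $\mathcal D$ is trivial and $\theta_z=1$. Hence a sheaf $F\in\mathfrak M_0$ is trivial on every line $H$, and (1) gives $H^0(F)\simeq H^0(F|_H)=\mathbb C^2$. The evaluation map $\mathcal O^2\to F$ is then surjective on every line, so it is an isomorphism. Thus $\mathfrak M_0$ is reduced with a single point, and $V_0=\mathbb C$.

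Iterating $\partial$, we obtain

$$\partial^n:V_n\to E^{\otimes n}=H^0\big(\mathbb P_2^n,\mathcal O(1,\dots,1)\big),\qquad \partial^n\theta_z=z^{\otimes n}.\tag{3}$$

Take distinct points $x_1,\dots,x_n$, and put $F_k=\mathcal O\oplus I_{\{x_1,\dots,x_k\}}$. Each $F_k$ is the image under $b$ of a point of $\mathfrak P$ over $(F_{k-1},x_k)$. By (2), the jumping curve of $F_n$ has equation

$$z(x_1)\cdots z(x_n)=0.\tag{4}$$

For $s\in V_n$ and $z$ vanishing at no $x_i$, the definition of $\partial$ gives

$$\frac{\partial^ns}{z^{\otimes n}}(x_1,\dots,x_n)=\frac{s}{\theta_z}(F_n).$$

The right side does not depend on the order of the points. So $\partial^ns$ is symmetric. $\square$

## 4. The kernel of the morphism $\partial$

Throughout this section $n\ge1$.

### 4.1. Modification along a jumping line

**Lemma 4.1.** *Let $F\in\mathfrak M_n$, and let the line $\ell$ be a smooth point of the jumping curve of $F$. Then there is an exact sequence*

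$$0\to G\to F\to\mathcal O_\ell(-1)\to0\qquad\text{with}\quad G|_\ell\simeq\mathcal O_\ell\oplus\mathcal O_\ell(-1).$$

**Proof.** Let $z$ be an equation of $\ell$. The derivative of $\det m_z$ in the direction $w\in E$ is $\operatorname{tr}(\operatorname{adj}(m_z)\,m_w)$. By hypothesis it is nonzero for some $w$. This means that $m_z$ has corank one and that

$$m_w(\ker m_z)\not\subset\operatorname{im}m_z.\tag{5}$$

In particular $h^1(F|_\ell(-1))=1$. Now $F|_\ell$ is a direct sum of two line bundles and a torsion sheaf, possibly zero. It therefore has a summand $\mathcal O_\ell(-1)$, and this summand accounts for all of $H^1(F|_\ell(-1))$. Let $G$ be the kernel of the resulting surjection $F\to\mathcal O_\ell(-1)$.

For $i=1,2$ we have $H^0(\mathcal O_\ell(-1-i))=0$, so $H^1(G(-i))$ is a subspace of $H^1(F(-i))$. Moreover

$$H^1(G(-1))=\ker\big(H^1(F(-1))\to H^1(F|_\ell(-1))\big)=\operatorname{im}m_z.$$

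Since $m_w$ maps $H^1(G(-2))$ into $H^1(G(-1))$, condition (5) shows that the line $\ker m_z$ is not contained in $H^1(G(-2))$. So multiplication by $z$ is injective on $H^1(G(-2))$.

As $H^0(G(-1))=0$, it follows that $H^0(G|_\ell(-1))=0$. Hence $G|_\ell$ has no torsion and no summand of positive degree. It has rank 2 and degree $c_1(G)=-1$, so it is $\mathcal O_\ell\oplus\mathcal O_\ell(-1)$. $\square$

### 4.2. The space of extensions

Keep $F$, $\ell$, $z$ and $G$ as above. The sheaf $G$ is torsion-free, and it is locally free near $\ell$ because its fibres there have dimension 2. Put

$$K=G(2)|_\ell\simeq\mathcal O_\ell(2)\oplus\mathcal O_\ell(1).$$

The resolution $0\to\mathcal O(-2)\xrightarrow{z}\mathcal O(-1)\to\mathcal O_\ell(-1)\to0$ shows that $\mathcal Hom(\mathcal O_\ell(-1),G)=0$ and $\mathcal Ext^1(\mathcal O_\ell(-1),G)=K$. Therefore

$$W:=\operatorname{Ext}^1(\mathcal O_\ell(-1),G)=H^0(\ell,K).$$

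The universal extension is a flat family

$$0\to G\to F_e\to\mathcal O_\ell(-1)\to0,\qquad e\in W.\tag{6}$$

Near a point of $\ell$, trivialize $G$ and $\mathcal O(1)$, and lift the two components of $e$ to functions $e_1,e_2$ on the plane. Then, locally,

$$F_e\simeq\operatorname{coker}\big((z,e_1,e_2):\mathcal O\to\mathcal O^3\big).\tag{7}$$

Let $U\subset W$ be the open set of those $e$ for which $F_e\in\mathfrak M_n$. It is stable under nonzero scalars, and it contains the class of $F$.

**Lemma 4.2.**

*(i) The complement of $U$ in $W$ has codimension at least 2.*

*(ii) The elements $e\in U$ for which $F_e$ has a simple singularity span $W$.*

**Proof.** If $e\ne0$, then $F_e$ is torsion-free. Indeed, a nonzero torsion subsheaf would inject into $\mathcal O_\ell(-1)$ and split (6) at the generic point of $\ell$, forcing the section $e$ to vanish.

Let $x\in\ell$. By semicontinuity we can choose a line $H\ne\ell$ through $x$ and a splitting $G|_H\simeq\mathcal O_H\oplus\mathcal O_H(-1)$. Since $H$ is transverse to $\ell$, the sequence (6) restricts to an exact sequence

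$$0\to\mathcal O_H\oplus\mathcal O_H(-1)\to F_e|_H\to\mathbb C_x\to0.$$

Its class is the value $e(x)\in K|_x\simeq G|_x$. Let $\varphi_x(e)$ be the component of $e(x)$ in the second summand. If $\varphi_x(e)\ne0$, then after twisting by $\mathcal O(-1)$ the connecting map $H^0(\mathbb C_x)\to H^1(\mathcal O_H(-2))$ is bijective. In that case $F_e|_H(-1)$ has no cohomology, so $F_e|_H$ is trivial. Thus

$$\varphi_x(e)\ne0\ \Longrightarrow\ e\in U.\tag{8}$$

Now fix two distinct points $x,y\in\ell$. Both summands of $K$ have positive degree, so the evaluation map

$$W\to K|_x\oplus K|_y\tag{9}$$

is surjective. Hence the linear forms $\varphi_x$ and $\varphi_y$ are independent, and (8) gives (i).

Let $W_x$ and $W_y$ be the subspaces of sections vanishing at $x$ and at $y$. The surjectivity of (9) also shows that $W=W_x+W_y$, and that $\varphi_y$ is not zero on $W_x$. So a general $e\in W_x$ lies in $U$, and it vanishes to order exactly one at $x$.

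For such an $e$, the function $z$ and one of the $e_i$, say $e_1$, generate the maximal ideal at $x$. A change of basis of $\mathcal O^3$ turns the vector in (7) into $(z,e_1,0)$, whose cokernel is $I_x\oplus\mathcal O$. Thus the elements described in (ii) include a dense subset of $W_x$. Likewise they include a dense subset of $W_y$, so they span $W$. $\square$

**Lemma 4.3.** *The pullback of $\mathcal D$ to $U$ has a trivialization in which every $s\in V_n$ becomes the restriction of a linear form on $W$.*

**Proof.** For a coherent sheaf $T$ on $\mathbb P_2$, put

$$\lambda(T)=\det R\Gamma(T(-2))\otimes\det R\Gamma(T(-1))^{-1}.$$

By (1), this is $\mathcal D_T$ when $T\in\mathfrak M_n$. The determinant of cohomology is multiplicative in exact sequences of flat families, compatibly with isomorphisms of such sequences [KM]. So (6) identifies the pullback of $\mathcal D$ with the constant bundle with fibre $\lambda(G)\otimes\lambda(\mathcal O_\ell(-1))$. Choose a basis of this line. Then $s$ becomes a regular function $\sigma$ on $U$. By Lemma 4.2 (i), $\sigma$ extends to a polynomial on $W$.

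For $t\in\mathbb C^*$, there is an isomorphism $F_e\to F_{te}$ that is multiplication by $t$ on $G$ and the identity on $\mathcal O_\ell(-1)$. It carries $s(F_e)$ to $s(F_{te})$, since $s$ is a section on the stack. On $\lambda(G)$ it acts by $t^k$, where

$$k=\chi(G(-2))-\chi(G(-1))=-\chi(G|_\ell(-1))=1.$$

Hence $\sigma(te)=t\,\sigma(e)$, and the polynomial $\sigma$ is linear. $\square$

### 4.3. End of the proof

**Proof of Theorem 1.2 (ii).** Let $s\in V_n$ satisfy $\partial s=0$. Let $F\in\mathfrak M_n$ have a reduced jumping curve. This curve has a smooth point, so Sections 4.1 and 4.2 apply. By Lemma 4.3, $s$ defines a linear form on $W$. By Lemmas 3.1 and 4.2 (ii), this form vanishes on a spanning set. It is therefore zero, and in particular $s(F)=0$.

The sheaves with reduced jumping curve form an open substack of $\mathfrak M_n$, which is nonempty by (4). Since $\mathfrak M_n$ is reduced and irreducible, $s=0$. $\square$

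**Proof of Theorem 1.1.** By Theorem 1.2 (i) we have maps

$$S^nE\xrightarrow{\ \gamma^*\ }H^0(\mathbf M,\mathcal D)\xrightarrow{\ j\ }V_n\xrightarrow{\ \partial^n\ }S^nE.$$

By Lemma 2.2 and (3), the composite fixes every $z^{\otimes n}$. These tensors span $S^nE$, so the composite is the identity. By Lemma 2.2 and Theorem 1.2 (ii), the map $\partial^n\circ j$ is injective. It is therefore bijective, and $\gamma^*$ is its inverse. $\square$

## 5. Conclusion

The proof gives an explicit inverse of $\gamma^*$: extend a section to $\mathfrak M_n$ and evaluate it on the sheaves $\mathcal O\oplus I_Z$.

It also shows how far the method goes for powers of $\mathcal D$. As in Lemma 4.3, a section of $\mathcal D^{\otimes d}$ becomes a form of degree $d$ on $W$. The union of the subspaces $W_x$ is an irreducible cubic hypersurface, defined by the resultant of a binary quadratic form and a binary linear form. Vanishing on this hypersurface forces a form of degree $d$ to be zero only when $d\le2$. This agrees with [GY], where the generating series in $c_2$ of $\chi(\mathbf M,\mathcal D^{\otimes d})$ is $(1-t)^{-3}$ for $d=1$ and $(1-t)^{-6}$ for $d=2$, but is $(1+t^2)(1-t)^{-10}$ for $d=3$.
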